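# Approximate Judgement Aggregation on Pairwise Connected Agendas

Claude

*Autonomous unpublished manuscript*

**Abstract.** A committee has to answer several interdependent questions. Nehama asked whether an aggregation mechanism that is consistent and independent on most profiles must be close to one that has both properties on all profiles. Alekseev and Filmus proved this for binary issues, with no dependence on the number of voters, and conjectured it for all finite alphabets. We prove their conjecture for every *pairwise connected* agenda, that is, whenever no two issues share a non-trivial sub-question. The alphabets, the number of issues and the full-support distribution of opinions are arbitrary. The theorem contains the binary case and the known non-binary case of flexible agendas. It also covers budgets, assignments and equations over groups. In terms of property testing, it is an induced removal lemma for powers of a pairwise connected hypergraph. The proof uses nilspace theory and gives no explicit bounds.

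**Keywords:** approximate aggregation, non-binary issues, inconsistency index, approximate polymorphisms, removal lemma, nilspaces

## 1 Introduction

### 1.1 Abstract Judgement Aggregation

A board of three members has two units of money to divide among three projects. Each member wants both units to go to a different project. If each project receives the median of the amounts proposed for it, then nothing is spent, although every proposal spent the whole budget.

This is a non-binary relative of the Doctrinal Paradox. There are $m$ **issues**, and an **agenda** lists the combinations of answers that make sense. A mechanism is **independent** if it decides each issue from the votes on that issue alone. It is **consistent** if its outcome is always acceptable. The median is independent but not consistent.

### 1.2 Approximate Judgement Aggregation

Nehama [Ne] proposed tolerating failure on a small fraction of the profiles. He showed that for agendas built from conjunctions and xors this produces only perturbations of exact mechanisms, and he asked whether some other agenda behaves differently. We rule this out for the following class.

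Call an agenda **pairwise connected** if, for any two issues, no non-constant feature of an opinion can be read off from each of the two answers separately.

**Theorem.** *Fix a pairwise connected agenda and a full-support distribution on it. For every $\epsilon>0$ there is $\delta>0$ such that, for any number of voters, every $\delta$-consistent and $\delta$-independent mechanism is $\epsilon$-close to a consistent independent mechanism.*

### 1.3 Techniques

The hypothesis concerns typical profiles, while the conclusion concerns all profiles. So the mechanism has to be extended to profiles about which we know nothing.

We show that the issues interact only through three kinds of polynomial statistics of the votes. These statistics are defined on every profile. We then perturb them at random so that every profile receives values which a typical profile could have received.

Sections 2 and 3 give the model and examples, and Sections 4 and 5 discuss related work. Section 6 states the results, Section 7 outlines the proof, and Section 8 lists what remains open. Complete proofs are in the appendices.

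## 2 The Model

An **agenda** is a non-empty set $\mathbb X\subseteq\Sigma^1\times\dots\times\Sigma^m$, where the $\Sigma^j$ are finite and every answer occurs in some opinion. The **acceptable outcomes** form a non-empty set $\mathbb Y\subseteq\Delta^1\times\dots\times\Delta^m$, with the $\Delta^j$ finite. The classical case is $\mathbb Y=\mathbb X$.

A **profile** is an element $x\in\mathbb X^n$, and $x^j\in(\Sigma^j)^n$ is its column of votes on issue $j$. Voters draw their opinions independently from a distribution $\mu$ with support $\mathbb X$.

A **mechanism** is a map $F:\mathbb X^n\to\prod_j\Delta^j$. It is independent if $F(x)=(f^1(x^1),\dots,f^m(x^m))$, and consistent if $F(\mathbb X^n)\subseteq\mathbb Y$. We put $d(F,G)=\Pr[F(x)\ne G(x)]$.

**Definition 2.1** (following [Ne]). The **inconsistency index** and the **dependency index** of $F$ are
$$IC(F)=\Pr[F(x)\notin\mathbb Y],\qquad DI(F)=\max_j\ \mathbb E_x\Pr_y\big[F(x)^j\ne F(y)^j\mid y^j=x^j\big].$$

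**Definition 2.2.** $\mathbb X$ is **pairwise connected** if for all $j\neq k$ the bipartite graph on $\Sigma^j\sqcup\Sigma^k$ with edges $\{(a^j,a^k):a\in\mathbb X\}$ is connected.

## 3 Agenda Examples

### 3.1 Binary and Flexible Agendas

Two binary issues violate Definition 2.2 only if they are equal or opposite on all of $\mathbb X$. Such issues can be merged into one issue whose outcome is a tuple. Since $\mathbb Y$ is arbitrary, our theorem therefore covers every binary agenda.

An agenda is *flexible* if for each $j$ some opinion stays in $\mathbb X$ however its $j$-th answer is changed. Each graph in Definition 2.2 then has a vertex adjacent to the whole opposite side, so it is connected.

### 3.2 Agendas That Are Not Flexible

For $m\ge3$, the following agendas are pairwise connected and are not flexible.

- **Budgets:** non-negative integer vectors with sum $B\geq 1$.
- **Assignments**, or rankings given by positions: the permutations of $\{1,\dots,m\}$.
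- **Group equations:** tuples with $a^1a^2\cdots a^m=1$ in a non-trivial finite group.
- **Progressions:** $(a,a+d,\dots,a+(m-1)d)$ in $\mathbb F_p$, where $p\ge m$ and $d$ ranges over any fixed set of at least two elements.

## 4 Motivation & Known Results

Approximate aggregation began with the quantitative Arrow theorems of Kalai [Ka], Mossel [Mo] and Keller [Ke]. Nehama's bound for conjunctions depended on the number of voters. Filmus, Lifshitz, Minzer and Mossel [FLMM] removed this dependence, and Chase, Filmus, Minzer, Mossel and Saurabh [CFMMS] treated all binary agendas with one conclusion. The closest work to ours is the following.

**Theorem** (Alekseev and Filmus [AF]). *Let $\mathbb X=\mathbb Y$ be binary or flexible, and let $\mu$ have full support. For every $\epsilon>0$ there is $\delta>0$, independent of $n$, such that every independent $F$ with $IC(F)\le\delta$ is $\epsilon$-close to a consistent independent mechanism.*

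They conjecture the same for all finite alphabets. In their cases the mechanisms are governed by juntas and parities. Larger alphabets allow much more. In the budget agenda, for instance, the sums $\sum_i\theta_ix_i^j \bmod 1$ satisfy a linear relation for any real weights $\theta_i$. Longer progressions bring in polynomials of higher degree.

## 5 Connection to Property Testing

Our theorem says that being consistent is a testable property of independent mechanisms. The test checks a constant number of random profiles and has one-sided error.

Equivalently, view $\mathbb X^n$ as an $m$-partite hypergraph whose vertices are coloured by the $f^j$. If few edges have a forbidden colour pattern, then recolouring few vertices removes all such edges. Related removal lemmas are due to Friedgut and Regev for powers of graphs [FR], and to Bhattacharyya et al. [BFHHL] and Tidor and Zhao [TZ] for linear patterns in $\mathbb F_p^n$.

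Pairwise connectivity is also the setting of the work of Bhangale, Khot, Liu and Minzer on correlations in product spaces, surveyed in [Mi]. They proved inverse theorems for three functions, and for any number of functions when there is no abelian embedding. One step of our proof is a qualitative statement of this kind for all $m$.

## 6 Main Results

**Theorem 6.1.** *Let $\mathbb X$ be pairwise connected, let $\mu$ have support $\mathbb X$, and let $\mathbb Y$ be arbitrary. For every $\epsilon>0$ there is $\delta>0$ such that the following holds for all $n$. If $IC(F)\le\delta$ and $DI(F)\le\delta$, then some consistent independent mechanism $G$ satisfies $d(F,G)<\epsilon$.*

Taking $\mathbb Y=\{0,1\}^m\setminus\{(1,\dots,1)\}$ gives a removal lemma.

**Corollary 6.2.** *For such $\mathbb X,\mu$ and every $\epsilon>0$ there is $\delta>0$ with the following property. If sets $A^j\subseteq(\Sigma^j)^n$ satisfy $\Pr[x^j\in A^j\text{ for all }j]\le\delta$, then one can delete measure at most $\epsilon$ from each so that no profile has $x^j\in A^j$ for all $j$.*

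## 7 Proof Sketch of the Main Theorem

We suppose that the theorem fails and take an ultraproduct of counterexamples. This gives functions $f^j$ that are consistent almost everywhere.

### 7.1 The Structured Part

Correlations between issues are controlled by averages over random cubes, which are formed by resampling small disjoint blocks of voters. We show that these averages depend only on the noise-stable functions and the nilsequences of the votes (Theorem C.4).

**Technique:** Once a few votes are frozen, the cube statistics satisfy the axioms of Candela and Szegedy [CS]. This gives an approximate map into a nilspace. A low-degree test and a gluing argument make the map exact.

### 7.2 Three Kinds of Coordinates

The structured part of each issue is a function of Gaussian polynomials, polynomials modulo integers, and equidistributed points on nilmanifolds. Across all the issues these three families are independent (Theorem D.1).

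**Technique:** We decompose arrays of coefficients rather than polynomials. Such a decomposition does not change which issue can compute which statistic.

### 7.3 Repair

We return to a finite committee and assign random coordinates $\theta(x)$ to each profile. Those of issue $j$ depend only on $x^j$. For *every* $x$, the law of $\theta(x)$ is absolutely continuous with respect to the limit law. There are finitely many profiles, so almost surely all of them avoid the null set on which consistency fails (Appendix E).

**Technique:** The Gaussian and nilmanifold coordinates are shifted at random. For the modular coordinates, each real voter controls a random block of voters in the limit committee.

### 7.4 Extending to $\delta$-independence

As in [Ne], let $f^j(x^j)$ be the most likely value of $F(x)^j$ given $x^j$. A probability vector $(p_a)$ satisfies $1-\max_a p_a\le1-\sum_a p_a^2$. So this independent mechanism is within $m\,DI(F)$ of $F$, and its inconsistency index is at most $IC(F)+m\,DI(F)$. It therefore suffices to prove Theorem 6.1 for independent mechanisms.

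## 8 Summary and Future Work

On a pairwise connected agenda, relaxing consistency and independence yields only perturbations of exact mechanisms, uniformly in the number of voters.

Two questions are left open. First, we have not proved the conjecture of [AF] when distinct issues share a proper sub-question. That case contains the hypergraph removal lemma. Second, our argument gives no bound on $\delta$.

## Appendix A. Lemmas Proof – General

### Conventions

Fix a non-principal ultrafilter and a sequence $N=(n_\ell)$. "Most $\ell$" refers to the ultrafilter. An *internal* object is a sequence of objects, one for each $\ell$, and statements about finite products transfer to internal objects. Degrees, densities, constants and the sizes of "finite" sets are standard, meaning independent of $\ell$.

For a finite alphabet $\Sigma$ with a full-support law $\mu$, the space $\mathcal X=\Sigma^N$ carries the Loeb measure, also written $\mu$. Measurable maps into compact metric spaces agree almost everywhere with standard parts of internal maps, and Fubini's theorem holds. Implied constants never depend on $N$. We write $e(t)=e^{2\pi it}$.

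**Polynomials.** Fix a letter $0\in\Sigma$. A *polynomial of degree $\le k$*, with values in an abelian group, is an internal function
$$p(x)=\sum_{|S|\le k}\ \sum_{a\in(\Sigma\setminus0)^S}c_{S,a}\mathbf 1[x_S=a].$$
Its *top part* is the array $(c_{S,a})_{|S|=k}$.

**Noise.** The operator $\mathsf E_I$ averages over the coordinates in $I$. The operator $\mathsf N_t$ resamples each coordinate with probability $t$. As $t\to0$, $\mathsf N_t$ converges strongly to a Markov projection. This is the conditional expectation onto a $\sigma$-algebra $\mathcal S$, whose members we call *stable*. By the Efron–Stein decomposition, $L^2(\mathcal S)$ is the closure of the $L^2$-bounded real polynomials.

We use two standard facts.

- **Hypercontractivity** [OD]. Polynomials of degree $\le k$ satisfy $\|p\|_4=O_k(\|p\|_2)$. For $t>0$ there is $\kappa\in(0,1]$ such that $\langle \mathbf 1_B,\mathsf N_t\mathbf 1_B\rangle\le\mu(B)^{1+\kappa}$ for all $B$.
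- **Tensorization of maximal correlation** (Witsenhausen). Taking independent copies of a pair of random variables does not increase their maximal correlation.

**Restrictions and cubes.** A *random restriction* fixes each coordinate, with some probability in $(0,1)$, to a $\mu$-random letter. The restriction of $f$ is written $f^*$.

A *random $k$-cube* with densities $t_1,\dots,t_k$ is built as follows. Put each coordinate independently in the block $I_a$ with probability $t_a$, or in no block. Draw independent $x,x'$. For $\omega\in\{0,1\}^k$, the vertex $x(\omega)$ equals $x'$ on the blocks with $\omega_a=1$, and equals $x$ elsewhere. Put $\partial^kz=\sum_\omega(-1)^{|\omega|}z(x(\omega))$.

### Lemma A.1

*Let the functions $f_\omega$ be bounded, and let $F=\prod_\omega f_\omega(x(\omega))$.*

*(a) $\mathbb EF$ converges when some densities tend to $0$, at unrelated rates, and the others stay fixed.*

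*(b) If $I,I'$ are two further blocks whose densities also tend to $0$, then $\|\mathsf E_IF-\mathsf E_{I'}F\|_2\to0$.*

*(c) When all densities tend to $0$, $\mathbb E[\prod_{\omega\ne0}f_\omega(x(\omega))\mid x]$ converges in $L^2$. We call the limit a* dual function of order $k$. *Its random restriction is almost surely the dual function of the $f_\omega^*$.*

**Proof.** By linearity we may assume that the functions are real.

(a) Call direction $a$ symmetric if $f_\omega$ does not depend on $\omega_a$. Conditioning on the other blocks and their contents gives $\mathbb EF=\mathbb E\langle F_0,\mathsf N_\tau F_1\rangle$. Here $F_0,F_1$ are the products over the two faces, and $\tau=t_a/(1-\sum_{b\ne a}t_b)$.

For $\tau<\tau'$ the operator $\mathsf N_\tau-\mathsf N_{\tau'}$ is positive semidefinite. So $\mathbb EF$ is monotone in each symmetric density. For an asymmetric direction, Cauchy–Schwarz bounds the squared effect of changing $t_a$ by a constant times its effect on the family with both faces equal to $F_0$.

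That family has fewer asymmetric directions. By induction, changing a vanishing asymmetric density has an effect that tends to $0$. Monotonicity in the other vanishing densities now gives convergence.

(b) We have $\|\mathsf E_IF-\mathsf E_{I\cup I'}F\|^2=\|\mathsf E_IF\|^2-\|\mathsf E_{I\cup I'}F\|^2$. This is a difference of two $(k+1)$-cube averages with the same limit. The same holds for $I'$.

(c) Take two disjoint systems of blocks and exchange them one at a time, using (b). This shows that the conditional expectations are Cauchy.

Next choose the blocks outside the restricted set $U$. On one coordinate, the maximal correlation between the block label and membership in $U$ tends to $0$. So conditioning on $U$ as well as on $x$ has a vanishing effect. ∎

Let $\Lambda_k(g)$ be the limit in (a), as all densities vanish, with $g$ at the even vertices and $\bar g$ at the odd ones. It is an increasing limit. We have $\Lambda_k\ge\Lambda_{k-1}^2$ and $\Lambda_1(g)=\|\mathbb E[g|\mathcal S]\|^2$.

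For a measurable map $f$ into a compact metric space $K$, define the **local laws** $\lambda_x^k$ on $K^{\{0,1\}^k}$. They are $\mathcal S$-measurable in $x$ and satisfy
$$\int_S\lambda^k_x(\Psi)\,d\mu(x)=\lim_{t\to0}\mathbb E\big[\mathbf 1_S(x)\,\Psi\big((f(x(\omega)))_\omega\big)\big]$$
for stable $S$ and continuous $\Psi$. They exist by (a) and the Radon–Nikodym theorem.

### Lemma A.2

*Let $\mathbb X$ be pairwise connected, with $m\geq 2$, and let $h^j:(\Sigma^j)^N\to[-1,1]$. If $\Lambda_{m-1}(h^1)=0$, then $\mathbb E\prod_jh^j(x^j)=0$.*

**Proof.** Choose blocks $I_2,\dots,I_m$ of density $t$. Condition on the opinions outside the blocks, and on the $j$-th answers inside $I_j$ for each $j\geq2$. The contents of the blocks remain independent, and $h^j$ does not depend on those of $I_j$.

By repeated Cauchy–Schwarz, $|\mathbb E\prod h^j|^{2^{m-1}}$ is at most a modified cube average of $h^1$. In it, block $I_j$ is resampled by the Markov kernel $K_j$ that goes from $\Sigma^1$ to $\Sigma^j$ and back.

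Connectivity gives $0\preceq K_j\preceq(1-c)\mathrm{Id}+c\,\mathbb E$ for some $c>0$, and this inequality tensorizes. Replacing the kernels one at a time bounds the modified average by the ordinary one with densities $ct$. That is at most $\Lambda_{m-1}(h^1)$. ∎

### Lemma A.3

*For $k$ and $s,\beta\in(0,1)$ there is $C$ with the following property. Suppose that a random subset of $[n]$ of density $s$ lies in a family $\mathcal G$ with probability at least $\beta$. Then there are $C$ members of $\mathcal G$, and a set $J$ of size at most $C$, such that every $k$-subset of $[n]\setminus J$ lies in one of these members.*

**Proof.** We may close $\mathcal G$ downwards. By Russo's formula, its total influence is at most $2/s$ at some density $p\in[s/2,s]$. Fix $\eta>0$. By Friedgut's junta theorem [OD], some assignment to a bounded set $J$ gives $\mathcal G$ conditional measure at least $1-\eta$. By monotonicity, $\Pr[R\setminus J\in\mathcal G]\ge1-\eta$ for a random $R$ of any density at most $s/2$.

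Partition $[n]$ at random into $L\ge2k/s$ parts, and take $\eta<L^{-k}$. With positive probability every union of $k$ parts, with $J$ removed, is in $\mathcal G$. ∎

## Appendix B. Lemmas Proof – Approximate Polynomials

In this appendix $A$ is a compact abelian Lie group, possibly disconnected. It has an invariant metric $\|\cdot\|\le1$ that is Euclidean near $0$. For $z:\mathcal X\to A$, let $\mathrm{err}_k(z)(x)$ be the mean of $\|\partial^kz\|^2$ under the local law at $x$.

For a top part $T$ and a set $R$ of coordinates, put $\|T\|_R^2=\sum_{S\subseteq R,\,a}\|c_{S,a}\|^2$. Call $T$ *$C$-negligible on $R$* if $\|T\|_{R\setminus J}\le C$ for some $J$ of size at most $C$. We omit $R$ when it is all of $[N]$. We need three observations.

**(B1)** If $T$ is $C$-negligible on a random set of density $s$ with probability at least $\beta$, then it is $C'$-negligible, where $C'=C'(C,k,s,\beta)$. This follows from Lemma A.3.

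**(B2)** Suppose a cube changes only a subset of each block, chosen independently of the letters. Let $u_a,u_a'$ be its two contents on $I_a$, and let $v_a$ be fresh contents. The step from $u_a$ to $u_a'$ is the difference of the steps from $u_a$ to $v_a$ and from $u_a'$ to $v_a$. So $\partial^kz$ on the shrunken cube is a signed sum of its values on $2^k$ full random cubes, one based at each vertex of the shrunken cube.

**(B3)** If $p$ has degree $\le k$, with $k\ge1$, then $\partial^kp$ depends only on the top part $T$ and on the list $b$ of blocks and their contents. Write it as $T(b)$, and let $d_t(T)^2=\mathbb E\|T(b)\|^2$ with all densities equal to $t$. By (B2), $d_{t'}\le2^kd_t$ for $t'\le t$.

If $T$ is $C$-negligible, then $d_t(T)^2=O_C(t)$. Indeed, the blocks rarely meet $J$ or the boundedly many large coefficients. The remaining terms lift to orthogonal random variables in the Lie algebra.

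### Lemma B.1

*There is $\eta_0>0$ such that every $p:\Sigma^n\to A$ of degree $\le k$ with $\|p\|_2\le\eta\le\eta_0$ equals $\exp\tilde p$, where $\tilde p$ is a Lie-algebra-valued polynomial of degree $\le k$ and $\|\tilde p\|_2\le2\eta$. In particular, the top part of $p$ has norm $O(\eta)$.*

**Proof.** Induct on $k$ and then on $n$. Constants are immediate. For some letter $a_0$ in the last coordinate we have $\|p(\cdot,a_0)\|_2\le\eta$, so $p(\cdot,a_0)$ lifts. The differences $p(\cdot,a)-p(\cdot,a_0)$ have degree $\le k-1$ and norm $O(\eta)$, so they lift too.

This gives a lift with $\|\tilde p\|_2=O(\eta)$. Pointwise, $|\tilde p|^2\le\|p\|^2+O(|\tilde p|^4)$. By hypercontractivity, $\|\tilde p\|_2^2\le\eta^2+O(\eta^4)\le4\eta^2$. ∎

The next lemma is a metric version of low-degree testing on grids. Induction on the number of coordinates is a familiar method for such tests; see [BSS].

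### Lemma B.2

*Fix a density $t<1/(k+1)$. For $z:\Sigma^n\to A$, let $\varepsilon(z)=\|\partial^{k+1}z\|_2$, and let $d(z)$ be the $L^2$ distance from $z$ to the polynomials of degree $\le k$. Then $d(z)=O(\varepsilon(z))$.*

**Proof.** We first show that
$$d(z)=O\big(\varepsilon(z)+d(z)^{1+\kappa}\big).\tag{1}$$
Subtract a closest polynomial, so that $\|z\|_2=d(z)$. For a small constant $\rho$, let $B=\{\|z\|>\rho\}$ and $B'=\{\|z\|>2^{-k-2}\rho\}$. If one vertex of a cube is in $B$ and no other vertex is in $B'$, then $\|\partial^{k+1}z\|\ge\rho/2$. Hypercontractivity therefore gives
$$\mu(B)=O\big(\varepsilon^2+\mu(B')^{1+\kappa}\big)=O\big(\varepsilon^2+d^{2+2\kappa}\big).$$

Let $w=\log z$ off $B$, and $w=0$ on $B$. Then $\|\partial^{k+1}w\|_2^2=O(\varepsilon^2+\mu(B))$. On the other hand, in terms of Efron–Stein components,
$$\|\partial^{k+1}w\|_2^2=2^{k+1}\sum_S\Pr[S\text{ meets every block}]\,\|w_S\|_2^2\ \ge\ t^{k+1}\|w^{>k}\|_2^2 .$$
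Comparing $z$ with $\exp w^{\le k}$ proves (1). So there are constants $C,c>0$ such that either $d(z)\le C\varepsilon(z)$ or $d(z)\ge c$.

Now induct on $k$. The case $k=-1$, where the only polynomial is $0$, is trivial. We may assume that $\varepsilon=\varepsilon(z)$ is small.

Choose letters $y_n,\dots,y_1$ greedily so that $\mathbb E[\|\partial^{k+1}z\|^2\mid x_{>r}=y_{>r}]\le\varepsilon^2$ for all $r$. Let $z_r=z(\cdot,y_{>r})$. Shrinking the blocks into $[r]$ as in (B2) gives $\varepsilon(z_r)=O(\varepsilon)$.

Shrink instead the first $k$ blocks into $[r-1]$ and the last block into $\{r\}$. This gives $\|\partial^k(z_r(\cdot,a)-z_{r-1})\|_2=O(\varepsilon)$ for every letter $a$. By induction these differences are $O(\varepsilon)$-close to degree $k-1$. Hence $d(z_r)\le d(z_{r-1})+O(\varepsilon)$.

Since $d(z_0)=0$, the sequence $d(z_r)$ can never jump to $c$. So it stays $O(\varepsilon)$. ∎

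### Lemma B.3

*For $k\ge1$ there is $\eta>0$ such that the following holds. If $p$ has degree $\le k$ and $\mathrm{err}_1(p)\le\eta$ on a set of positive measure, then its top part is negligible.*

**Proof.** Write $(R,x)$ for the subcube of points that agree with $x$ off $R$, and take $R$ of small density. With positive probability, $p$ is $O(\sqrt\eta)$-close to a constant on $(R,x)$. Apply Lemma B.1 and then (B1). ∎

### Lemma B.4

*For $A,k$ and $\eta>0$ there is $\delta>0$ such that the following holds. If $\mathrm{err}_{k+1}(z)\le\delta$ on a stable set $S$ of positive measure, then some polynomial $p$ of degree $\le k$ has $\mathrm{err}_0(z-p)\le\eta$ on a stable subset of $S$ of positive measure.*

**Proof.** For $k=0$, each local law is concentrated near a point of a fixed countable dense subset of $A$. One such point works on a set of positive measure.

For $k\ge1$, it suffices by induction to obtain $\mathrm{err}_k(z-p)=O(\eta^2)$. We may assume that $\eta$ is small and that $S$ is internal.

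*Step 1: local polynomials.* Draw $x$ conditioned on $S$, and draw independent sets $R,R',R''$ of density $s$, with union $\hat R$. Let $y$ be $x$ with $R''$ resampled. For each subcube $(R,x)$ choose a polynomial $p_{R,x}$ of degree $\le k$ closest to $z$ on it, and let $T_{R,x}$ be its top part.

Since $S$ is stable, for small $s$ we may move the conditioning on $S$ to any point obtained by resampling inside $\hat R$, at a cost of at most $\delta$. Lemma B.2 then shows that $\|z-p\|^2$ has expected mean $O(\delta)$ on each of $(R,x)$, $(R',x)$ and $(R,y)$. This holds both when $p$ is the subcube's own polynomial and when $p=p_{\hat R,x}$. By Lemma B.1, with probability $1-O(\delta)$,
$$\|T_{R,x}-T_{R',x}\|_{R\cap R'}\le2,\qquad\|T_{R,x}-T_{R,y}\|_R\le2.\tag{2}$$

*Step 2: gluing.* Call $R$ *central* for $x$ if the first inequality in (2) holds for at least $3/4$ of the sets $R'$. Call $x\in S$ *good* if, for random $R$ and a random point $v$ of $(R,x)$, each of
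$$\Pr[R\text{ is not central}],\qquad\mathbb E\|z(v)-p_{R,x}(v)\|^2,\qquad\Pr[v\notin S]$$
is at most $\eta^2$.

Fix a good $x$. Any two central sets are both compatible with at least half of the sets $R'$. By (B1), their top parts differ negligibly on their intersection. By Lemma A.3, boundedly many central sets cover all $k$-sets outside a bounded set. Copying coefficients from these sets gives an array $T(x)$ such that $T(x)-T_{R,x}$ is $C$-negligible on $R$ for every central $R$. Here $C=C(k,s)$.

Take $\delta$ and then $s$ small. With probability at least $1/2$, both $x$ and $y$ are good and the second inequality in (2) holds for $3/4$ of the sets $R$. In that case (B1) shows that $T(x)-T(y)$ is $C'$-negligible.

*Step 3: one array for many points.* Draw $K$ independent block lists $b_1,\dots,b_K$ of density $t$. Also draw $K$ independent random translates of a partition of $A$ into boxes of diameter at most $\eta$. Colour a good $x$ by the $K$ boxes that contain the points $T(x)(b_i)$.

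By (B3), if $t$ is small in terms of $K$, then a pair related by $\mathsf N_s$ is good and monochromatic with probability at least $\mu(S)/4$. For a fixed colouring with classes $B_i$, this probability is at most
$$\sum_i\mu(B_i)^{1+\kappa}\le\Big(\sum_i\mu(B_i)^2\Big)^\kappa.$$
So two *independent* points are good and monochromatic with probability at least a constant that does not depend on $K$.

A pair with $d_t(T(x)-T(x'))>2\eta$ is monochromatic with probability at most $(1-3\eta^2)^K$. Taking $K$ large, we find an array $T_0$ and a set $B$ of good points, of positive measure, on which $d_t(T(x)-T_0)\le2\eta$.

*Step 4: conclusion.* Let $p$ have top part $T_0$. Draw $x\in B$, then $R$, and then a cube inside $(R,x)$ with base $v$ and densities tending to $0$. We have
$$\partial^k(z-p)=\partial^k(z-p_{R,x})+(T_{R,x}-T(x))(b)+(T(x)-T_0)(b).$$
By goodness and (B3), the limiting mean square is $O(\eta^2)$.

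In the limit, the cube is an ordinary random cube weighted by the $\mathcal S$-measurable function $u=\mathsf N_s\mathbf 1_B$ of its base. Hence
$$\int u\cdot\big(\mathrm{err}_k(z-p)+\mathbf 1_{S^c}\big)=O(\eta^2)\int u .$$
So the bracket is $O(\eta^2)$ on a stable set of positive measure. This set lies in $S$ because $\eta$ is small. ∎

## Appendix C. Lemmas Proof – The Structured Part

### Results quoted

We use the terminology of [Ca]. A compact nilspace $Y$ has closed sets of *cubes* $\{0,1\}^i\to Y$, and a *morphism* is a continuous map that preserves cubes. The nilspace $\mathcal D_k(A)$ is the group $A$ with the polynomials of degree $\le k$ as its cubes.

A *cubic coupling* on $K$ is a sequence of laws $\lambda^i$ on $K^{\{0,1\}^i}$ with three properties. They are consistent under injective morphisms of discrete cubes. The law $\lambda^1$ is a product. Adjacent facets are conditionally independent given their intersection.

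**(N1)** [CS, Theorem 1.1 and Section 4]. For a cubic coupling on a standard Borel space and any $k$, there are a compact $k$-step nilspace $Z$ and a measurable $\gamma:K\to Z$ taking every $\lambda^i$ to Haar measure on the $i$-cubes of $Z$. Moreover, $\lambda^{k+1}$ is relatively independent over $\gamma$. In particular, under $\lambda^{k+1}$ the conditional expectation, given one vertex, of a bounded function of the other vertices is $\gamma$-measurable.

**(N2)** [CaS, Ca]. We use the following basic facts about compact $k$-step nilspaces.

- Each is an inverse limit of finite-rank nilspaces along fibrations. There are countably many finite-rank nilspaces up to isomorphism.
- Fibrations preserve Haar measure, and cubes lift through them.
- One vertex of a $(k+1)$-cube is a continuous function of the others.
- Haar measure on cubes has full support and disintegrates continuously over a vertex. In each fibre, every other vertex is Haar distributed.
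- A finite-rank $k$-step nilspace is a principal bundle over a $(k-1)$-step one, for a compact abelian Lie group $A$. If $c$ is a cube and $z$ is $A$-valued, then $c+z$ is a cube exactly when $z$ has degree $\le k$.

**(N3)** [CGS1]. A morphism from a compact nilspace into a finite-rank one factors through a fibration onto a finite-rank nilspace.

**(N4)** [CGS2]. Every finite-rank $k$-step nilspace is the image, under a fibration, of a filtered nilmanifold $H/\Lambda$ of degree $k$. The compactly generated group $H$ may be disconnected.

**(N5)** [Le]. Such an $H/\Lambda$ embeds in a nilmanifold $G/\Gamma$ with $G$ connected and simply connected, so that every translation by $H$ is induced by an element of $G$. A polynomial sequence in such a $G/\Gamma$ is equidistributed if its image under every non-trivial horizontal character is equidistributed.

The first lemma adapts the treatment of cubic exchangeability in [CS].

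### Lemma C.1

*Let $f$ be a measurable map from $\mathcal X$ to a compact metric space $K_0$. For almost every random restriction there is a map $\mathbf f$ into $K=K_0^{\mathbb N}$, with $f^*$ as one coordinate, whose local laws form a cubic coupling at almost every point.*

**Proof.** Inside the restricted set choose disjoint random blocks $J_1,J_2,\dots$ with positive summable densities, and draw a second set of letters on them. For a finitely supported $\alpha\in\{0,1\}^{\mathbb N}$, let $u(\alpha)$ be the restriction that uses the second letters on $J_i$ when $\alpha_i=1$. Put $\mathbf f(y)=(f(y,u(\alpha)))_\alpha$.

A subcube of a random cube is a random cube whose blocks are unions of the original blocks. Moving the base to another vertex rarely changes membership in a stable set. So Lemma A.1(a) gives consistency. The law $\lambda^1_x$ is a product because $\mathsf N_t\to\mathbb E[\cdot|\mathcal S]$.

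For conditional independence, let $F$ be a product of continuous functions of finitely many coordinates of $\mathbf f$ at the vertices of a cube $c$. Let $I$ be a further block. Given the blocks and a facet containing $c$, the mean of $F$ on the parallel copy of $c$ in direction $I$ is $\mathsf E_IF$. It therefore suffices to approximate $\mathsf E_IF$ in $L^2$, as the densities vanish, by fixed continuous functions of $\mathbf f$ on $c$.

For large $i$, let $F^i$ be $F$ with $\alpha_i$ switched to $1$ in all its arguments. This is again a function of $\mathbf f$ on $c$. Given everything except the second letters on these $J_i$, the $F^i$ are independent, with means $\mathsf E_{J_i}F$. By Lemma A.1(b),
$$\limsup_{t\to0}\Big\|\mathsf E_IF-\frac1M\sum_{i=M+1}^{2M}F^i\Big\|_2\longrightarrow0\qquad(M\to\infty).$$
This norm includes an average over the frozen data. Choose values of $M$ that make the errors summable, and apply Fatou's lemma. We get the required approximation, along a sequence $t\to0$, for almost all frozen data. Countably many $F$ suffice. ∎

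### Lemma C.2

*Let $\gamma:K\to Z$ be the $k$-step factor in (N1). Let $f:K\to Y$ be $\gamma$-measurable and send almost every cube to a cube, where $Y$ has finite rank. Then $f=\Phi\circ\psi\circ\gamma$ almost everywhere, where $\psi$ is a fibration onto a finite-rank $k$-step nilspace and $\Phi$ is a morphism. If $Y$ is $k$-step, then $\gamma$-measurability is automatic.*

**Proof.** Let $Y$ be $i$-step. On almost every $(i+1)$-cube, the value of $f$ at one vertex is a continuous function of its values at the others. With (N1), this gives the last assertion.

Regard $f$ as a function on $Z$. For continuous $u:Y\to\mathbb R$, average this identity for $u\circ f$ over the cubes rooted at a given point. The average is continuous in the root. To see this, approximate $f$ in measure by continuous functions into an ambient cube $[0,1]^{\mathbb N}$ and use the disintegration in (N2).

So $f$ agrees almost everywhere with a continuous map, which is a morphism by full support. Now apply (N3). ∎

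Call an internal $\varphi:\mathcal X\to Y$ *exact* if it is a cube of $Y$, of dimension $N(|\Sigma|-1)$, evaluated at the indicator vector $(\mathbf 1[x_i=a])_{i,\,a\neq 0}$.

Call a map $\mathcal X\to Y$, with $Y$ $k$-step, a *$\delta$-morphism at $x$* if, for each $i\le k+1$, the expected distance from the set of $i$-cubes under its local law $\lambda_x^i$ is at most $\delta$.

### Lemma C.3

*For finite-rank $Y$ and $\eta>0$ there is $\delta>0$ such that the following holds. If $g$ is a $\delta$-morphism on a stable set of positive measure, then there is an exact $\varphi$ with $\mathbb E[\mathrm{dist}(g,\varphi)\mid\mathcal S]\le\eta$ on a stable subset of positive measure.*

**Proof.** Induct on the step $k$, the case $k=0$ being trivial. Let $\pi:Y\to Y'$ be the $A$-bundle in (N2). On a smaller stable set, $\pi\circ g$ is close to an exact map into $Y'$. Lift that map to an exact $\varphi_0$ into $Y$.

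Choose $z(x)\in A$ minimizing $\mathrm{dist}(g(x),\varphi_0(x)+z(x))$. By compactness, this distance is small whenever the two projections are close. So $\varphi_0+z$ usually sends a $(k+1)$-cube near a cube of $Y$, while $\varphi_0$ always sends it to a cube.

By compactness again, $\mathrm{err}_{k+1}(z)$ is as small as we wish on this set. Take $p$ from Lemma B.4 and put $\varphi=\varphi_0+p$. ∎

Let $\mathcal N$ be the $\sigma$-algebra generated by $\mathcal S$ and all maps $x\mapsto\exp(p(x))\Gamma$. Here $G$ is a connected, simply connected nilpotent Lie group, $\Gamma$ is a lattice in it, and $p$ is a polynomial with values in its Lie algebra.

**Exact maps are $\mathcal N$-measurable.** By (N4), an exact map lifts to a cube of $H/\Lambda$. It is therefore a function of an ordered product $\prod h_{S,a}^{\mathbf 1[x_S=a]}\Lambda$ with $|S|\le k$. By (N5) we may take this product in $G$. By the Baker–Campbell–Hausdorff formula, its logarithm is a polynomial of bounded degree.

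### Theorem C.4

*If $h$ is real and bounded and $\mathbb E[h|\mathcal N]=0$, then $\Lambda_k(h)=0$ for all $k$.*

**Proof.** We first show that a random restriction of a dual function $g$ of order $k$ is almost surely $\mathcal N$-measurable.

Apply Lemma C.1 to the tuple consisting of $g$ and the functions $f_\omega$ that define it. By Lemma A.1(c), in almost every local law $g^*$ is the conditional expectation of $\prod_{\omega\ne0}f^*_\omega$ given the vertex $0$. By (N1) and (N2), it is within $\eta$ of some $\Psi\circ\gamma$. Here $\gamma:K\to Y$ sends almost every cube to a cube, $Y$ has finite rank, and $\Psi$ is continuous.

These objects depend on the point $x$, but we can take them from countable families. There are countably many $Y$. We can take $\Psi$ from a countable dense set. We can also replace $\gamma$ by a simple function $\gamma_0$ from a fixed countable family, at the price that $\gamma_0\circ\mathbf f$ is only a $\delta$-morphism at $x$. We choose $\delta$ small in terms of $Y,\Psi$ and $\eta$.

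Hence, inside any stable set of positive measure, a single choice works on a stable subset of positive measure. By Lemma C.3, on a further such subset $g^*$ is $O(\eta)$-close in conditional mean to $\Psi\circ\varphi$, with $\varphi$ exact. Countably many disjoint such sets exhaust the space. Letting $\eta\to0$ proves the claim.

Now suppose $\Lambda_k(h)>0$. In a non-zero limiting cube average, replace the function at one vertex by the dual function of the others. The average becomes the squared norm of that dual function, which is positive. Do this at every vertex except $0$. For some fixed positive densities we obtain
$$\mathbb E\ h(x)\prod_{\omega\ne0}g_\omega(x(\omega))>0,$$
where the $g_\omega$ are dual functions.

For fixed blocks and fixed $x'$, each $g_\omega(x(\omega))$ is a random restriction of $g_\omega$. So it is almost surely $\mathcal N$-measurable, which contradicts $\mathbb E[h|\mathcal N]=0$. ∎

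A *finite-order* polynomial is one with values in $\frac1q\mathbb Z/\mathbb Z$ for some standard $q$. Let $P$ be such a polynomial of degree $\le k$.

- For $k\ge2$, call $P$ *$k$-reducible* if it is, at every point, a fixed function of finitely many finite-order polynomials of degree $\le k-1$.
- For $k=1$, call $P$ *$1$-reducible* if it depends on finitely many coordinates.

The $k$-reducible polynomials form a group. Reducibility does not depend on $\mu$, and it is preserved by applying a map between alphabets in every coordinate.

### Lemma C.5

*If $P$ is not $k$-reducible, then $\mathbb E[e(P)|\mathcal S]=0$.*

**Proof.** We assume $\beta=\Lambda_k(e(P))>0$ and show that $P$ is reducible.

For $k=1$, write $P=\sum_i P_i(x_i)$. The cube average is $\prod_i\big(1-t+t|\mathbb Ee(P_i)|^2\big)$. So only finitely many $P_i$ are non-constant.

Let $k\ge2$. The value $\partial^kP$ depends only on the blocks and their contents. Their maximal correlation with $x$ tends to $0$. So $\beta\,e(-P)$ is a dual function of order $k$.

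Apply Lemma C.1. In almost every local law, $P^*$ is measurable with respect to the $(k-1)$-step factor. By Lemma C.2, it factors through a morphism $\Phi:Y\to\mathcal D_k(\mathbb Z/q)$, where $Y$ is $(k-1)$-step and of finite rank.

Selecting from countable families as in Theorem C.4, we find an exact $\varphi$ such that $P^*=\Phi\circ\varphi$ with local probability near $1$ on a set of positive measure. The difference $P^*-\Phi\circ\varphi$ is a polynomial of degree $\le k$. By Lemma B.3 its top part is negligible. Since $\mathbb Z/q$ is discrete, all its top monomials meet a finite set, so it is reducible.

The polynomial $\Phi\circ\varphi$ is reducible too. Lift $\varphi$ to a cube in the group $H$ of (N4). Since $\Phi$ is locally constant, only the image of this cube in a finite group $\bar H$ matters, namely the group of permutations that $H$ induces on the components of $H/\Lambda$.

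The group $\bar H$ inherits a filtration of degree $k-1$. A cube with values in $\bar H_i$ is, modulo $\bar H_{i+1}$, a polynomial of degree $\le i$. Dividing out one level at a time writes our cube as a finite product $\prod_a h_a^{p_a(x)}$, where the $p_a$ are integer polynomials of degree $\le k-1$. This is a function of the $p_a$ modulo $|\bar H|$.

So almost every restriction of $P$ is reducible. Finally, fix a typical choice of $k+1$ blocks and of $x'$. The identity $\partial^{k+1}P=0$ expresses $P(x)$ as a signed sum of such restrictions. ∎

## Appendix D. Lemmas Proof – The Three Kinds of Coordinates

We now work on $\mathbb X^N$. Let $\mathcal S^j$ and $\mathcal N^j$ be the $\sigma$-algebras $\mathcal S$ and $\mathcal N$ of the column $x^j$. For an internal real array $T$ on $k$-tuples of distinct voters, and functions $\sigma_a:\mathbb X\to\mathbb R$, put
$$T[\sigma_1\otimes\dots\otimes\sigma_k](x)=\sum T(i_1,\dots,i_k)\,\sigma_1(x_{i_1})\cdots\sigma_k(x_{i_k}),$$
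and extend linearly in $\sigma$.

**Gaussian coordinates.** Let $\mathcal K_k$ be the Hilbert space of $\ell_2$-bounded arrays modulo infinitesimal ones. For $k\geq2$, call $T\in\mathcal K_k$ *flat* if it is orthogonal to every product of two $\ell_2$-bounded arrays in complementary non-empty sets of arguments. For $k=1$, call it flat if all its entries are infinitesimal. This is a limit form of the regularity used in [DS].

A Gaussian coordinate is a polynomial $T[\sigma]$ with $T$ flat and all $\sigma_a$ of mean zero. It *belongs to issue $j$* if the $\sigma_a$ depend only on the $j$-th answer.

**Finite coordinates.** These are the finite-order polynomials. Those that depend only on $x^j$ belong to issue $j$.

**Nil coordinates.** Consider the $\mathbb Q$-vector space of internal arrays on increasing $k$-tuples. The arrays having a non-zero standard integer multiple that is negligible modulo $1$ form a subspace. Fix a complement $\mathcal T_k$ to it.

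Fix an opinion $0\in\mathbb X$. Let $W$ be the $\mathbb Q$-span of all $T[\sigma]$ with $k\ge1$, $T\in\mathcal T_k$, and $\sigma_a:\mathbb X\to\mathbb Q$ vanishing at $0$. Define $W^j\subseteq W$ by requiring the $\sigma_a$ to depend only on the $j$-th answer. By construction,
$$\text{no non-zero element of }W\text{ has a top part that is negligible modulo }1.\tag{3}$$

A nil coordinate is a map $\exp(w(x))\Gamma$ with $w\in W\otimes\mathfrak g_{\mathbb Q}$. Here $G/\Gamma$ is as in the definition of $\mathcal N$, and $\mathfrak g_{\mathbb Q}$ is the rational span of $\log\Gamma$. It belongs to issue $j$ if $w\in W^j\otimes\mathfrak g_{\mathbb Q}$.

A finite list of nil coordinates is a single nil coordinate in the product group. Write its logarithm as $\sum_i w_iX_i$, where $(w_i)$ is a fixed basis of $W$. Its *hull* is the connected rational subgroup whose Lie algebra is generated by the $X_i$.

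### Theorem D.1

*(a) Up to null sets, $\mathcal N^j$ is contained in the $\sigma$-algebra generated by the coordinates that belong to issue $j$.*

*(b) The three families of coordinates are independent. The Gaussian coordinates are jointly Gaussian. A finite list of nil coordinates has Haar distribution on the orbit of the identity coset under its hull.*

**Proof of (a).** We first treat $\mathcal S^j$, by induction on the degree of an $L^2$-bounded polynomial. Such a polynomial is a constant plus finitely many terms $T[\sigma]$, with $T$ bounded and the $\sigma_a$ of mean zero.

For $k=1$, the non-flat part of $T$ is a limit of finitely supported arrays, and single votes are functions of finite coordinates. For $k\ge2$, it is a limit of sums of products $T'\otimes T''$. The polynomial of such a product equals $T'[\sigma']\,T''[\sigma'']$ minus a polynomial of lower degree, which is $L^2$-bounded by hypercontractivity. Induction applies.

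Next let $p$ be any real polynomial in $x^j$. We claim that there is a finite set of voters such that, on each assignment to their votes,
$$p=s+w+r.\tag{4}$$
Here $s$ is $L^2$-bounded, $w\in W^j$, and $r$ has rational coefficients with a standard common denominator.

Indeed, each top array of $p$ is a sum of four arrays: one in $\mathcal T_k$, one rational, one $\ell_2$-bounded, and one supported on tuples meeting a finite set. Centering the $\sigma_a$ in the bounded part costs only terms of lower degree. Fixing the finite set lowers the degree of the last part. A constant is an integer plus a bounded number. So (4) follows by induction on the degree.

We now factorize in the manner of [GT]. Suppose that $\exp p=a\exp(w)\,u\,b$, where $\log u$ is a polynomial with values in the $i$-th term of the lower central series. Decompose $\log u=s+w'+r$ by (4). Replace $a,w,b$ by $a\exp s$, $w+w'$ and $\exp(r)b$. The new remainder $u$ lies in the next term of the series.

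After finitely many steps, on each assignment to finitely many votes, we have $\exp p=a\exp(w)\,b$. The factor $a$ is $\mathcal S^j$-measurable, and $\log b$ is a rational polynomial. So $b\Gamma$ takes finitely many values and is determined by finite coordinates.

Where $b\Gamma=b_0\Gamma$, with $b_0$ a standard rational element, the point $\exp(p)\Gamma$ is a function of $a$ and of the nil coordinate $\exp(w)\,b_0\Gamma b_0^{-1}$. ∎

**Proof of (b).** *Gaussian coordinates.* Every matrix obtained by splitting the arguments of a flat array into two non-empty sets has infinitesimal operator norm. So the influences and all the contractions of $T[\sigma]$ are infinitesimal.

By the invariance principle [MOO], we may replace the votes by Gaussian variables. Homogeneous Gaussian chaoses with vanishing contractions are jointly Gaussian in the limit, by the Nualart–Peccati and Peccati–Tudor theorems [NP].

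*Finite coordinates.* Let $P$ have finite order and degree $\le k$. If $P$ is not $k$-reducible, then $e(P)$ is orthogonal to $L^2(\mathcal S)$ by Lemma C.5. Otherwise $e(P)$ is a linear combination of phases of lower degree, or a function of finitely many votes.

By induction, $\mathbb E[e(P)|\mathcal S]$ depends on finitely many votes. Gaussian coordinates are $\mathcal S$-measurable and independent of any finitely many votes. So they are independent of the finite coordinates.

*Nil coordinates.* Replace $G$ by the hull, and let $g=\exp w$. Let $P$ be a finite tuple of finite-order polynomials, with values in a finite group $A$. It suffices to show that, after a random restriction, in almost every local law $g\Gamma$ is Haar distributed and independent of $P$. This is enough because stable functions restrict to stable functions.

For a non-trivial horizontal character $\chi$, the polynomial $\chi(g)$ is a non-zero element of $W$. By (3) and (B1), almost surely no non-zero multiple of it acquires a negligible top part under the restriction.

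Choose $d$ at least the degrees of $w$ and $P$. Filter $G$ by its lower central series, with each term repeated $d$ times. Then $(g\Gamma,P)$ sends cubes to cubes of $G/\Gamma\times\mathcal D_d(A)$. By Lemmas C.1 and C.2 and (N4), its local law is the image of Haar measure on a nilmanifold $H/\Lambda$ under a morphism $\Phi$.

For $h\in H$ and $y\in H/\Lambda$, the sequence $i\mapsto\Phi(h^iy)$ is a morphism from $\mathbb Z$. Its $A$-component is a polynomial, hence periodic. Its $G/\Gamma$-component is a polynomial sequence, as one sees by lifting it one level of the filtration at a time.

We claim that, in almost every local law, $\chi\circ\Phi$ has no atom. Suppose it equals $c$ on a set $B$ of positive measure. For each $h$ and almost every $y\in B$, the orbit $h^iy$ returns to $B$ with positive density. By Weyl's theorem, $\chi\Phi(hy)-c$ is then rational.

Integrating over $h$ shows that $\chi\Phi-c$ is rational almost everywhere. So some non-zero multiple of $\chi\Phi$ is constant with probability as near $1$ as we wish. If this happened on a set of local laws of positive measure, Lemma B.3 would give a negligible top part. This proves the claim.

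Consequently, for almost every $(h,y)$, the difference $\chi\Phi(hy)-\chi\Phi(y)$ is irrational for all non-trivial $\chi$. By Weyl's theorem and (N5), the $G/\Gamma$-component of $\Phi(h^iy)$ is equidistributed along every arithmetic progression.

So along the orbit this component is Haar distributed and independent of the periodic component. Integrating over $y$, whose law is invariant under $h$, finishes the proof. ∎

## Appendix E. Lemmas Proof – Repair

For an internal object $P$, let $P^{(\ell)}$ be its $\ell$-th term. The next proof begins with a regularization of polynomials, in the spirit of [BFHHL, TZ].

### Lemma E.1

*Take countably many finite coordinates, and mark finitely many of them. There is a finite tuple $D$ of finite coordinates, containing the marked ones, such that the following holds for most $\ell$. One can jointly assign to every $x\in\mathbb X^{n_\ell}$ random values $\theta(x)$ for $D$ and for all the given coordinates, so that:*

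1. *the values of the coordinates belonging to issue $j$ depend only on $x^j$;*
2. *$\theta(x)$ has the joint law of these coordinates on $\mathbb X^N$ conditioned on $D=D^{(\ell)}(x)$, and this event has positive probability.*

**Proof.** *Step 1: regularization.* We build a finite set $J$ of voters and a finite list of finite-order polynomials over finite alphabets. Each listed polynomial has a label $k\in\{1,\dots,d\}$ that bounds its degree. We start with the marked polynomials.

For a finite alphabet $\Xi$, let the *data* $D_\Xi(c)$ of a point $c\in\Xi^N$ consist of $c_J$ and all values $P(\rho\circ c)$. Here $P$ is a listed polynomial, and $\rho$ is any map from $\Xi$ to the alphabet of $P$. Let $M_k(\Xi)$ be the finite group of formal integer combinations of these pullbacks with label $k$, with coefficients taken modulo their orders.

For $k=d,\dots,1$ in turn, consider the $k$-reducible elements of $M_k(\Xi)$ with $|\Xi|\le d+1$. There are finitely many of them, up to renaming letters. For each, add the polynomials that witness reducibility to the list, with label $k-1$. When $k=1$, add the relevant voters to $J$ instead.

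Each such element is now a function of $c_J$ and the data with smaller labels. These finitely many identities also hold on $\Xi^{n_\ell}$ for most $\ell$. Fix such an $\ell$, and put $n=n_\ell$.

The same conclusion then holds for **every** finite $\Xi$. Choose a letter $0\in\Xi$, and let $\rho_B$ send the letters outside $B$ to $0$. A monomial of degree $\le k$ involves at most $k$ letters. So inclusion–exclusion gives
$$P=\sum_{B\subseteq\Xi\setminus0,\ |B|\le k}a_B\,P\circ\rho_B,$$
with integers $a_B$ that depend only on $\Xi$ and $k$. If $P\in M_k(\Xi)$ is reducible, then each $P\circ\rho_B$ is pulled back from a reducible element over at most $k+1$ letters. So $P$ is a function of the lower data, and it is the same function on $\Xi^N$ and on $\Xi^n$.

*Step 2: counting.* Let $\xi$ be the data of any point of $\Xi^n$. Let $\xi_0$ be its $J$-part, and let $\xi(P)$ be the value it gives to $P\in M_k(\Xi)$. Choose a set $Q_k\ni0$ of representatives of $M_k(\Xi)$ modulo its reducible elements.

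If the lower data of $c\in\Xi^N$ agree with $\xi$, then every reducible $P$ satisfies $P(c)=\xi(P)$. Fourier inversion, one label at a time, therefore gives
$$\mathbf 1[D_\Xi(c)=\xi]=\mathbf 1[c_J=\xi_0]\prod_{k=1}^d\frac1{|Q_k|}\sum_{P\in Q_k}e\big(P(c)-\xi(P)\big).\tag{5}$$

Expand the product. One term is a positive constant. Every other term is a constant times the phase of an irreducible polynomial, so it is orthogonal to $L^2(\mathcal S)$ by Lemma C.5. Hence $D_\Xi(c)=\xi$ has positive probability under any full-support law on $\Xi$. Conditioning on this event does not change the law of finitely many coordinates outside $J$.

*Step 3: sampling.* Put $D=D_{\mathbb X}$, encoding $c_J$ by indicators modulo $2$. Take $\Xi=\mathbb X\sqcup[n]$, and let $\xi$ be the data of the point $(1,2,\dots,n)\in\Xi^n$. Give $\Xi$ the law $(1-t)\mu+t\cdot\mathrm{Unif}[n]$, and draw $c\in\Xi^N$ conditioned on $D_\Xi(c)=\xi$.

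For $x\in\mathbb X^n$, let $\rho_x:\Xi\to\mathbb X$ fix $\mathbb X$ and send $i$ to $x_i$. Let $\theta_t(x)$ list the values of our coordinates at $\rho_x\circ c$. Property 1 is clear, and $D(\rho_x\circ c)=D^{(\ell)}(x)$.

Call a finite-order polynomial $R$ on $\mathbb X^N$ *new* if, for some $k$, it has degree $\le k$ and $R+P$ is $k$-irreducible for all $P\in M_k(\mathbb X)$. Here $M_k=0$ for $k>d$. If $R$ is not new, then $e(R)$ is a function of $D$ times the phase of a reducible polynomial.

By induction on the degree, every finite-order phase is thus a linear combination of terms $u(D)\,v$. In each term, either $v$ depends on finitely many voters outside $J$, or $v=e(R)$ with $R$ new.

In the first case, Step 2 shows that $\mathbb E\,v(\rho_x\circ c)\to\mathbb E_\mu v$ as $t\to0$.

In the second case, $R\circ\rho_x+P$ is irreducible for every $P\in M_k(\Xi)$, because its restriction to $\mathbb X^N$ is irreducible. So after multiplying (5) by $e(R\circ\rho_x)$, every term has an irreducible phase. Hence $\mathbb E\,v(\rho_x\circ c)=0$.

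The same computation with $\Xi=\mathbb X$ gives the same two values for $\mathbb E_\mu[v\mid D=D^{(\ell)}(x)]$. So any weak limit point of $(\theta_t(x))_x$, as $t\to0$, has both properties. ∎

### Proof of Theorem 6.1

The case $m=1$ is trivial, and by Section 7.4 we may consider only independent mechanisms. Suppose that independent mechanisms $F^{(\ell)}$ on $n_\ell$ voters have $IC(F^{(\ell)})\to0$, yet are $\epsilon$-far from every consistent independent mechanism. Let $f^1,\dots,f^m$ be the corresponding internal functions.

**The limit mechanism.** By Theorem D.1(a), there is a countable list $\zeta^j$ of coordinates belonging to issue $j$ such that
$$\Pr[f^j=a\mid\mathcal N^j]=q^j_a(\zeta^j),$$
where $(q^j_a)_{a\in\Delta^j}$ is a Borel probability vector. Let $\zeta$ list all these coordinates, and let $\nu$ be its law.

By Lemma A.2 and Theorem C.4, applied to one issue at a time, every $a\notin\mathbb Y$ satisfies
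$$\mathbb E\prod_jq^j_{a^j}(\zeta^j)=\Pr[f^j(x^j)=a^j\text{ for all }j]=0.$$
Writing $L^j(z)=\{a:q^j_a(z^j)>0\}$, we conclude that
$$L^1(z)\times\dots\times L^m(z)\subseteq\mathbb Y\quad\text{for }\nu\text{-almost every }z.\tag{6}$$
Moreover, $f^j(x^j)\in L^j(\zeta(x))$ for almost every $x$.

Fix $\eta>0$. Approximate each indicator $\mathbf 1[a\notin L^j]$ within $\eta$ in $L^1(\nu)$ by a continuous $[0,1]$-valued function $u^j_a$ of finitely many coordinates. Then
$$\mathbb E\big[\mathbf 1[f^j=a]\,u^j_a(\zeta)\big]\le\eta.\tag{7}$$
Call these finitely many coordinates *marked*. Below we mark finitely many more, adding them to $\zeta$ when necessary.

For most $\ell$ we now define random values $\theta(x)$ for $x\in\mathbb X^{n_\ell}$. The three kinds of coordinates use independent randomness. Fix a small $\rho>0$.

**Finite coordinates.** Use Lemma E.1, and mark all of $D$.

**Gaussian coordinates.** For each degree $k$, take a finite-dimensional space of flat arrays that contains the marked arrays and is invariant under permuting arguments. Take it to be zero in degrees with no marked array. Let $\pi$ be the orthogonal projection onto it.

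Choose representatives $T\mapsto T^{(\ell)}$ on this space that are linear and commute with permuting arguments. This is possible by averaging over the symmetric group. The linear relations among the $T[\sigma]$ are exactly those given by symmetrizing $T\otimes\sigma$, so the representatives respect them.

The map $T[\sigma]\mapsto(\pi T)[\sigma]$ is the orthogonal projection onto a finite-dimensional space spanned by Gaussian coordinates. Mark a spanning set of that space. Let $\mathsf G$ be an independent copy of the Gaussian process. Assign to $T[\sigma]$ the value
$$\sqrt{1-\rho^2}\,(\pi T)^{(\ell)}[\sigma](x)+\rho\,\mathsf G\big((\pi T)[\sigma]\big)+\mathsf G\big((T-\pi T)[\sigma]\big).$$

**Nil coordinates.** Enumerate them as $\exp(w_\beta)\Gamma_\beta$, and mark the first $r$, where $r$ is large enough. Choose $\mathbb Q$-linear representatives of the arrays in each $\mathcal T_k$. This defines $w_\beta^{(\ell)}$ for all $\beta$.

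Let $H_i$ be the hull of the first $i$ nil coordinates. The projections $H_{i+1}\to H_i$ are onto. Their inverse limit $H_\infty$ contains $(\exp w^{(\ell)}_\beta(x))_\beta$ for every $x$. By Theorem D.1(b), it preserves the joint law of the nil coordinates.

Draw $h\in H_\infty$ whose projection to $H_r$ has a continuous density supported within $\rho$ of the identity. Independently draw $y$ from the joint law of the nil coordinates, conditioned on its first $r$ entries lying in a neighbourhood of the identity coset. Assign to coordinate $\beta$ the value
$$h_\beta\exp\big(w^{(\ell)}_\beta(x)\big)\,y_\beta .$$
Choose the neighbourhood so small that $\exp(w_\beta^{(\ell)}(x))y_\beta$ is within $1/\ell$ of $\exp(w_\beta^{(\ell)}(x))\Gamma_\beta$, for all $\beta\le r$ and all the finitely many $x$.

**Properties of $\theta$.**

(i) The coordinates belonging to issue $j$ depend only on $x^j$.

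(ii) For every $x$, the law of $\theta(x)$ has a density with respect to $\nu$, and this density depends only on the marked coordinates. This holds for each of the three kinds by construction, and $\nu$ is their product by Theorem D.1(b).

(iii) For random $x$, the law of $\theta(x)$ tends to $\nu$ in total variation along the ultrafilter. By (ii) it suffices to check the marked coordinates. Before the Gaussian noise and $h$ are applied, their law tends weakly to the marginal of $\nu$. Applying the noise and $h$ is a Markov kernel that preserves this marginal and is continuous in total variation.

(iv) If $\rho$ is small enough, then $\mathbb E\,|u^j_a(\theta(x))-u^j_a(\zeta^{(\ell)}(x))|\le\eta$ for most $\ell$. This follows from continuity and tightness.

**The repaired mechanism.** Let $g^j(x^j)$ be the answer of $F^{(\ell)}$ on issue $j$ if that answer lies in $L^j(\theta(x))$. Otherwise let it be the first element of $L^j(\theta(x))$.

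By (i), $G=(g^1,\dots,g^m)$ is a well-defined independent mechanism. By (ii) and (6), almost surely $G(x)\in\mathbb Y$ for all the finitely many profiles $x$. So $G$ is almost surely consistent.

By (iii), (iv) and (7), for most $\ell$,
$$\mathbb E\,d(F^{(\ell)},G)\le\sum_{j,a}\Pr\big[F^{(\ell)}(x)^j=a,\ a\notin L^j(\theta(x))\big]\le4\eta\sum_j|\Delta^j|.$$
For small $\eta$ this is less than $\epsilon$. So some consistent independent mechanism is within $\epsilon$ of $F^{(\ell)}$, a contradiction. ∎
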